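\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Toric origami $4$-manifolds and half turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda and Park proved that every effective smooth action of $T^2$ on a simply connected closed $4$-manifold comes from a toric origami structure. We give a shorter proof. The isotropy data of the action form a cyclic sequence of lattice vectors, and we split this sequence wherever a vector recurs up to sign. Each resulting piece rotates monotonically through half a turn, and is built from at most two Delzant polygons.
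\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Delzant \cite{delz88}, a symplectic toric manifold is determined by its moment polytope. Cannas da Silva, Guillemin and Pires \cite{ca-gu-pi11} extended this to \emph{toric origami manifolds}, whose $2$-forms may fold along a hypersurface. The polytope is then replaced by an \emph{origami template}, a family of Delzant polytopes joined along some of their facets.

Masuda and Park \cite{ma-pa14} showed that in dimension $4$ templates produce all simply connected closed manifolds with an effective smooth $T^2$-action, up to equivariant diffeomorphism. The corresponding statement fails in every higher even dimension, already for quasitoric manifolds \cite{ampz15}.

The classification of Orlik and Raymond \cite{or-ra70} reduces the theorem to a problem about cyclic sequences of vectors in $\Z^2$. In \cite{ma-pa14} this problem is translated into multi-fans and solved by removing a longest vector, with the help of a lemma of Higashitani and Masuda \cite{hi-ma17}. Sequences of length $2$ and $3$ are checked separately, and there are two kinds of inductive step, each of which divides further according to the signs of the vectors. A remark in \cite{ma-pa14} indicates a second route, through the decomposition of the action into equivariant connected sums \cite{or-ra70}. That route takes the combinatorial reduction as given, and the signs must still be matched at each connected sum. We know of no other proof.

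In this paper we decompose the sequence differently, by the pigeonhole principle alone. Take the shortest stretch that leads from a vector $v$ back to $\pm v$. With suitable signs it rotates monotonically from $v$ to $-v$, so it is the list of normals along one half of a convex polygon, and it can be folded onto a template in one piece. This can be done whatever signs the template already has. No multi-fans, longest vectors, connected sum decomposition or lists of short sequences are needed. As in \cite{ma-pa14}, we quote the classification of the actions \cite{or-ra70} and the construction of a manifold from a template \cite{ca-gu-pi11}. Everything else is proved here.

Several ingredients have earlier sources. Our two operations on templates are the blow up and the diamond operation of \cite{ma-pa14}, and the ways we combine them extend examples of length $3$ and $4$ drawn there. The reading of the sequence as a loop in the Farey graph is due to Melvin \cite{melv81}; see also \cite{iklm22}. Lemma~\ref{lemm:half} is a form of the classical fact that Farey edges do not cross; compare \cite{mo-ov-ta15,shor23}. What we add is the use of whole simple loops as the building blocks of a template.

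Section~\ref{sec:seq} treats the sequences and Section~\ref{sec:ori} recalls templates. The two operations are described in Section~\ref{sec:op}, and the theorem is proved in Section~\ref{sec:main}.

\section{Unimodular sequences and torus actions}\label{sec:seq}

We begin with the invariant that classifies the actions; the reference is \cite{or-ra70}. Throughout, $T=T^2$ and $\Hom(S^1,T)$ is identified with $\Z^2$.

A \emph{unimodular sequence} is a cyclic sequence $v_1,\dots,v_d$ in $\Z^2$, with $d\ge2$, in which any two consecutive terms form a basis of $\Z^2$. Indices are read modulo $d$. An orientable closed smooth $4$-manifold with an effective smooth $T$-action is \emph{of type} $(v_1,\dots,v_d)$ if its orbit space is a disk whose boundary is divided by $d$ points into $d$ successive arcs, and the isotropy group is trivial over the interior of the disk, $v_i(S^1)$ over the $i$-th open arc, and $T$ over the $d$ points. The signs of the $v_i$ play no role in this condition.

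\begin{theorem}[\cite{or-ra70}]\label{theo:OR}
A simply connected closed smooth $4$-manifold with an effective smooth $T$-action is of type $(v_1,\dots,v_d)$ for some unimodular sequence. Two manifolds of the same type are equivariantly diffeomorphic.
\end{theorem}

\begin{definition}
A \emph{full turn} is a unimodular sequence that rotates monotonically once around the origin. A \emph{half turn} is a non-cyclic sequence $v,x_1,\dots,x_m,-v$ whose consecutive terms form bases of $\Z^2$ and which rotates monotonically through the angle $\pi$. Both directions of rotation are allowed.
\end{definition}

\begin{lemma}\label{lemm:half}
If no two terms of a unimodular sequence $v_1,\dots,v_d$ are parallel, then the signs of $v_2,\dots,v_d$ can be changed so that $v_1,\dots,v_d,-v_1$ is a half turn.
\end{lemma}

\begin{proof}
The lines $\R v_j$ are $d$ distinct points of the circle $\R P^1$. Fix $i$ and take $v_i,v_{i+1}$ as the basis of $\Z^2$. Every other term $(p,q)$ has $pq\ne0$, and the sign of $pq$ tells which of the two arcs between $\R v_i$ and $\R v_{i+1}$ contains its line. Two consecutive such terms $(p,q)$ and $(p',q')$ give the same sign, since otherwise
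\[
|pq'-p'q|=|pq'|+|p'q|\ge2 .
\]
Hence one of the two arcs contains none of the points, that is, $\R v_i$ and $\R v_{i+1}$ are neighbors on the circle. This holds for every $i$, so the sequence visits the $d$ points in their circular order. Rotate $v_1$ through the angle $\pi$ in the direction of that order, and choose $v_2,\dots,v_d$ on the rays that it passes.
\end{proof}

\section{Toric origami manifolds}\label{sec:ori}

This section collects what we need from \cite{ca-gu-pi11}, in dimension $4$ only.

A closed $2$-form $\omega$ on a $4$-manifold is an \emph{origami form} if $\omega^2$ vanishes transversally along a hypersurface $Z$, the \emph{fold}, and the kernel of $\omega|_Z$ is a line field tangent to the fibers of a principal circle bundle with compact base. A \emph{toric origami $4$-manifold} is a connected closed $4$-manifold with an origami form and an effective Hamiltonian $T$-action.

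By the \emph{normal} of an edge of a convex polygon we mean its primitive inward normal vector. A polygon is \emph{Delzant} if its normals, listed along the boundary, form a full turn. Every full turn $u_1,\dots,u_k$ occurs in this way, for instance for the polygon
\[
\{\xi\in\R^2\mid \langle \xi,u_i\rangle\ge-|u_i|\text{ for all }i\},
\]
which is circumscribed about the unit circle.

We use only acyclic co\"orientable origami templates, and call them simply \emph{templates}. Such a template $(\cP,\cF)$ consists of a finite family $\cP$ of Delzant polygons and a set $\cF$ of disjoint pairs of their edges, called \emph{folded} edges, subject to three conditions:
\begin{enumerate}
\item[(O1)] paired edges are the same segment of $\R^2$, and their two polygons coincide in a neighborhood of it;
\item[(O2)] no two folded edges of one polygon meet;
\item[(O3)] the graph with the polygons as vertices and the pairs as edges is a tree.
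\end{enumerate}
Gluing the polygons along the paired edges gives a disk $|(\cP,\cF)|$. A \emph{corner} is a vertex of a polygon that lies on no folded edge of that polygon. The corners divide the boundary of the disk into \emph{sides}. By (O1), all the edges that make up one side have the same normal. These normals, one for each side, form a unimodular sequence, the \emph{boundary sequence} of the template.

\begin{theorem}[{\cite[Theorem 3.13]{ca-gu-pi11}}]\label{theo:CGP}
A template with boundary sequence $v_1,\dots,v_d$ determines a toric origami $4$-manifold with orbit space $|(\cP,\cF)|$. This manifold is of type $(v_1,\dots,v_d)$.
\end{theorem}

The type is read off from the construction; see also \cite[Section 2]{ho-pi13} and \cite[Section 1]{ampz15}. One takes the symplectic toric manifolds of the polygons, removes invariant tubular neighborhoods of the spheres over the folded edges, and identifies the boundaries in pairs. The result is orientable by (O3). The circle that fixed a removed sphere acts freely on the corresponding boundary. So the isotropy group becomes trivial over the interior of a folded edge, and over either end it becomes the circle given by the side through that end. Elsewhere it is unchanged.

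\section{Two operations on templates}\label{sec:op}

An edge of a polygon in a template is \emph{free} if it meets no folded edge of that polygon. A free edge is a whole side, and we call its term in the boundary sequence free as well.

\begin{lemma}\label{lemm:op}
The boundary sequence of a template can be changed in the following ways.
\begin{enumerate}
\item \emph{(Cut.)} Between consecutive terms $v,w$ one can insert the free term $v+w$, without adding a polygon.
\item \emph{(Fold.)} Let $a,u,b$ be consecutive terms with $u$ free, and let $a,y_1,\dots,y_k,b,u$ be a full turn, where $k\ge0$. Then one can replace $u$ by the free terms $y_1,\dots,y_k$, by adding one polygon.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Neither edge at the corner between $v$ and $w$ is folded. Cut a small triangle off this corner so that the new edge has normal $v+w$. The polygon remains Delzant, and the new edge meets only those two edges.

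(2) Let $E$ be the free edge and $P$ its polygon. Take a Delzant polygon $P'$ with normals $a,y_1,\dots,y_k,b,u$. After a translation and a positive dilation of $P'$, its edge with normal $u$ is $E$. In both polygons the edges adjacent to $E$ have normals $a$ and $b$, so near $E$ both are defined by the same three inequalities. Add $P'$ to $\cP$ and pair the two copies of $E$. Then (O1) holds, (O2) holds because $E$ was free, and the tree gains a leaf. In the boundary of the disk, $E$ is replaced by the other edges of $P'$. The first and last of them prolong the sides with normals $a$ and $b$. The rest are free and have normals $y_1,\dots,y_k$.
\end{proof}

\section{The realization theorem}\label{sec:main}

We now prove the theorem of Masuda and Park.

\begin{theorem}[\cite{ma-pa14}]\label{theo:main}
Let $T^2$ act smoothly and effectively on a simply connected closed smooth $4$-manifold $M$. Then there is an equivariant diffeomorphism from $M$ onto a toric origami manifold.
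\end{theorem}

By Theorem~\ref{theo:OR}, we only need a toric origami manifold of the same type as $M$. Theorem~\ref{theo:CGP} and the following proposition provide one.

\begin{proposition}\label{prop:main}
Up to the signs of its terms, every unimodular sequence $v_1,\dots,v_d$ is the boundary sequence of a template with at most $d$ polygons.
\end{proposition}

\begin{proof}
We use induction on $d$.

\emph{The case where no two terms are parallel.} This includes $d=2$. By Lemma~\ref{lemm:half} we may assume that $v_1,\dots,v_d,-v_1$ is a half turn. Put $u=-v_1-v_d$. Then $v_1,\dots,v_d,u$ and $v_d,v_1,u$ are full turns. Start from a single polygon whose normals are the first of these. A fold using the second, with $k=0$, deletes $u$.

\emph{The case where two terms are parallel.} Choose two parallel terms as close together as possible in the cyclic order, and write the sequence as
\[
v,\ x_1,\dots,x_m,\ \pm v,\ w_1,\dots,w_n ,
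\]
where $m,n\ge1$ and no two of $v,x_1,\dots,x_m$ are parallel. Both $v,x_1,\dots,x_m$ and $v,w_1,\dots,w_n$ are unimodular sequences. The second has length at most $d-2$, so by induction we may change its signs to make it the boundary sequence of a template with at most $d-2$ polygons. Keeping this $v$, we use Lemma~\ref{lemm:half} to choose the signs of the $x_i$ so that $v,x_1,\dots,x_m,-v$ is a half turn. It remains to insert $x_1,\dots,x_m,-v$ between $v$ and $w:=w_1$.

If the $x_i$ and $w$ lie on opposite sides of the line $\R v$, then $v,x_1,\dots,x_m,-v,w,v+w$ is a full turn, and Lemma~\ref{lemm:op} gives
\begin{equation}\label{eq:one}
(v,\,w)\xrightarrow{\ \text{cut}\ }(v,\,v+w,\,w)\xrightarrow{\ \text{fold}\ }(v,\,x_1,\dots,x_m,\,-v,\,w).
\end{equation}
If they lie on the same side, apply \eqref{eq:one} to the half turn $v,-w,-v$ instead. The new term $-w$ is free, and $v,x_1,\dots,x_m,-v,-w$ is a full turn, so one more fold gives
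\[
(v,\,-w,\,-v,\,w)\xrightarrow{\ \text{fold}\ }(v,\,x_1,\dots,x_m,\,-v,\,w).
\]
At most two polygons have been added, and the induction is complete.
\end{proof}

\begin{example}
Let the sequence run twice through $(1,0),(1,1),(0,1)$. The proof produces four polygons, with the following normals:
\begin{align*}
P_1&:\ (1,0),\ (0,1),\ (-1,-1);\\
P_2&:\ (1,0),\ (2,1),\ (1,1),\ (0,1),\ (-1,-1);\\
P_3&:\ (1,0),\ (2,1),\ (1,1),\ (-1,0),\ (-1,-1);\\
P_4&:\ (1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1).
\end{align*}
They are joined in a chain, along the edges with normals $(-1,-1)$, $(2,1)$ and $(-1,-1)$ in turn. The boundary sequence is $(1,0),(1,1),(0,1),(-1,0),(1,1),(0,1)$.
\end{example}

\begin{remark}
The length $d$ is the number of fixed points, which is the Euler characteristic $\chi(M)$. The fold has one component for each pair in $\cF$. Hence the origami form in Theorem~\ref{theo:main} can be chosen so that its fold has at most $\chi(M)-1$ components.
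\end{remark}

\begin{thebibliography}{99}

\bibitem{ampz15}
A. Ayzenberg, M. Masuda, S. Park and H. Zeng, \emph{Toric origami structures on quasitoric manifolds}, Proc. Steklov Inst. Math. 288 (2015); arXiv:1409.6855.

\bibitem{ca-gu-pi11}
A. Cannas da Silva, V. Guillemin and A. R. Pires, \emph{Symplectic origami}, Int. Math. Res. Not. IMRN (2011), no. 18, 4252--4293.

\bibitem{delz88}
T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.

\bibitem{hi-ma17}
A. Higashitani and M. Masuda, \emph{Lattice multi-polygons}, Kyoto J. Math. 57 (2017), 807--828.

\bibitem{ho-pi13}
T. S. Holm and A. R. Pires, \emph{The topology of toric origami manifolds}, Math. Res. Lett. 20 (2013), 885--906.

\bibitem{iklm22}
G. Islambouli, H. Karimi, P. Lambert-Cole and J. Meier, \emph{Toric multisections and curves in rational surfaces}, arXiv:2206.04161.

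\bibitem{ma-pa14}
M. Masuda and S. Park, \emph{Toric origami manifolds and multi-fans}, Proc. Steklov Inst. Math. 286 (2014); arXiv:1305.6347.

\bibitem{melv81}
P. Melvin, \emph{On $4$-manifolds with singular torus actions}, Math. Ann. 256 (1981), 255--276.

\bibitem{mo-ov-ta15}
S. Morier-Genoud, V. Ovsienko and S. Tabachnikov, \emph{$SL_2(\Z)$-tilings of the torus, Coxeter--Conway friezes and Farey triangulations}, Enseign. Math. 61 (2015); arXiv:1402.5536.

\bibitem{or-ra70}
P. Orlik and F. Raymond, \emph{Actions of the torus on $4$-manifolds. I}, Trans. Amer. Math. Soc. 152 (1970), 531--559.

\bibitem{shor23}
I. Short, \emph{Classifying $SL_2$-tilings}, Trans. Amer. Math. Soc. 376 (2023); arXiv:1904.11900.

\end{thebibliography}

\end{document}
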